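\documentclass{amsart}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\GD}{\Gamma_{\mathcal D}}
\newcommand{\GN}{\Gamma_{\mathcal N}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\rb}{\overline r}
\newcommand{\rO}{\mathrm O}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[Narrow escape by the maximum principle]{Narrow escape by the maximum
principle:\\ a short proof of the quasi-mode theorem}
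\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brownian motion reflected in a bounded domain eventually leaves it through one
of several small holes. Carillo recently showed that, starting from the
quasi-stationary distribution, the mean exit time and the law of the exit hole
can be read off from a quasi-mode, for spherical holes, slits and tubes.
We give a short proof of this theorem. It uses the weak maximum principle once,
and the Poincar\'e--Wirtinger inequality only on the unperturbed domain.
It also shows that the assumption on the principal eigenvalue is redundant,
and it covers other initial laws. As a by-product, we obtain the asymptotics for
tubes with no condition on the relative sizes of the radii.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The narrow escape problem comes from cell biology, where a diffusing molecule has
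to find a small opening in an otherwise impermeable membrane \cite{HS}.
One wants to know how long this takes and which opening is found.
The main theorem of Carillo \cite[Section~2.3]{C} reduces both questions, in four
geometries, to the construction of one approximate solution per hole.
The purpose of this note is to prove that theorem by a shorter route.
We describe the theorem in Section~\ref{sub:intro}, review the existing arguments
in Section~\ref{sub:biblio}, and explain ours in Section~\ref{sub:outline}.

\subsection{The narrow escape problem and the quasi-stationary distribution}
\label{sub:intro}
Consider a Brownian particle in a domain $\Oe$ whose boundary is reflecting,
except for $N$ holes $\Gamma_1,\dots,\Gamma_N$ that shrink as $\varepsilon\to0$.
Let $\tau$ be the exit time and $\kappa$ the index of the exit hole.
A natural initial law is the quasi-stationary distribution $\nu$, which is left
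unchanged by the dynamics conditioned on survival \cite{CMS}.
Its density $v$ is the principal eigenfunction of the Laplacian with mixed
boundary conditions, and we write $\lambda$ for the eigenvalue.

Suppose that, for each $k$, one has a function $\psi_k$ with constant Laplacian
$CK_k$, which satisfies the reflecting boundary condition, is small in $L^2$, and
is close to $1$ on $\Gamma_k$ and to $0$ on the other holes.
The function $1-\sum_k\psi_k$ is called a quasi-mode.
The theorem states, with explicit error terms, that the particle leaves at rate
$C\sum_jK_j$, and through the $k$-th hole with probability $K_k/\sum_jK_j$.

\subsection{Earlier proofs and bibliography review}
\label{sub:biblio}

\paragraph{\emph{The spectral approach.}}
Quasi-modes were brought to this problem by Leli\`evre, Rachid and Stoltz
\cite{LRS}. The method was extended to general domains in \cite{CLNSV,CLNV}, and
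the proof in \cite[Appendix~B]{C} follows that of \cite{CLNSV}.
It pairs $v$ with the quasi-mode through Green's formula, and then with a second
quasi-mode from which one hole is omitted.
The boundary terms are handled by \cite[Proposition~1.3]{CLNSV}, which shows that
the distribution $\partial_nv\in H^{-1/2}(\partial\Oe)$ is a measure, proportional
to the law of the exit point.
The volume terms need an $L^2$ bound on $v$.
This bound is obtained from the assumption $\lambda\to0$ and from a
Poincar\'e--Wirtinger inequality on $\Oe$ with a constant independent of
$\varepsilon$, taken from \cite{Ruiz} for three geometries and proved in
\cite[Appendix~A]{C} for tubes.

\paragraph{\emph{Fixed starting points.}}
Approximating $x\mapsto\bE_x[\tau]$ through its boundary value problem is
classical, see for instance \cite{CF}.
Linear relations between exit probabilities, mean exit times and Neumann Green
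functions are used in the physics literature \cite{CBM}, and our estimate
\eqref{eq:pointwise} is a rigorous relation of this kind.
The work closest in spirit to that estimate is by Delande, Leli\`evre, Nectoux and
Normand \cite{DLNN}. They use the functions of \cite{CLNV} to expand both
$\bE_x[\tau]$ and $\bP_x(\kappa=k)$ in dimension two, relying on regularity
results for mixed problems.
Our tools are all standard: Lemma~\ref{lem:exit} is well known and is proved here
for completeness, and the truncation in Proposition~\ref{prop:comparison} is
Stampacchia's. The idea of bounding $v$ by a Poincar\'e inequality and the
smallness of $\lambda$ is taken from \cite[Appendix~B]{C}.

\subsection{Contribution and outline of the paper}
\label{sub:outline}
The proof rests on two observations.
First, the function
\[
    x\longmapsto \bP_x(\kappa=k)-\psi_k(x)-CK_k\,\bE_x[\tau]
\]
is harmonic, satisfies the reflecting condition and is small on the holes.
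It is therefore small everywhere.
After averaging in $x$, the term $\psi_k$ is negligible, and since the exit
probabilities add up to $1$, both asymptotic formulas follow at once.
Second, $v$ vanishes on the holes. It can thus be extended by zero across a
spherical hole or a slit, and it is controlled by its derivative along a tube.
So no Poincar\'e--Wirtinger inequality on $\Oe$ is needed.
Table~\ref{tab:summary} compares the two proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{2.2cm}p{5.3cm}p{4.2cm}@{}}
\toprule
Step & In \cite{C} & In this note\\
\midrule
Exit law & $\partial_nv$ is a measure, by \cite{CLNSV} & It\^o's formula for a cutoff\\
Use of $\psi_k$ & Green's formula, two quasi-modes & One maximum principle\\
Bound on $v$ & Uniform inequality on $\Oe$ & Inequality on the fixed $\Omega$\\
$\lambda\to0$ & Assumed & Deduced\\
\bottomrule
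\end{tabular}
\medskip
\caption{Ingredients of the two proofs.}
\label{tab:summary}
\end{table}

Section~\ref{sec:notation} fixes the setting and states the theorem.
Section~\ref{sec:proof} contains its entire proof.
Section~\ref{sec:tubes} is a complement, not needed for the theorem, in which the
same lemmas give a short treatment of tubes.
We do not revisit the construction of the $\psi_k$ for spherical holes and slits
in \cite[Sections~3 and~4]{C}.

\section{Notation and statement of the theorem}
\label{sec:notation}
In this section, we recall the setting of \cite[Section~2]{C}.
Throughout, $\varepsilon$ is small, and we omit it from all symbols except $\Oe$.
The constants implied by $\rO(\cdot)$ do not depend on $\varepsilon$.

\subsection{The hole shapes}
Fix a smooth bounded domain $\Omega\subset\mathbb R^3$ and an integer $N\geq1$.
The points $x_1,\dots,x_N\in\partial\Omega$ below are fixed and distinct, and the
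radii $r_k$ tend to $0$ with $\varepsilon$.
\begin{itemize}
\item \emph{Type A.} The domain $\Oe$ is $\Omega$ minus the closed balls
$\overline{B(x_k,r_k)}$, and $\Gamma_k=\partial B(x_k,r_k)\cap\Omega$.
\item \emph{Type B.} Here $\Oe=\Omega$, and $\Gamma_k$ is the geodesic disk of
$\partial\Omega$ with center $x_k$ and radius $r_k$.
\item \emph{Type C.} The domain $\Oe$ is $\Omega$ minus $N$ closed curved
spheroids, which shrink to disjoint smooth arcs of $\partial\Omega$.
The hole $\Gamma_k$ is the part of the surface of the $k$-th spheroid that lies in
$\Omega$. The equation of this surface plays no role here.
\item \emph{Type D.} Write points as $x_k+\rho+s\,n_k$, where $n_k$ is the outward
normal at $x_k$ and $\rho\perp n_k$. Near $x_k$, the surface $\partial\Omega$ is a
graph $s=h_k(\rho)$ with $h_k(\rho)=\rO(|\rho|^2)$.
Given a smooth bounded planar domain $\cD_k$ and a length $L_k>0$, set
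\[
    \cT_k=\{\rho\in r_k\cD_k,\ h_k(\rho)<s<L_k\},\qquad
    \Gamma_k=\{\rho\in r_k\cD_k,\ s=L_k\}.
\]
The tubes $\cT_k$ do not meet each other and touch $\Omega$ only at their mouths
$\{s=h_k(\rho)\}$, along which they are glued to $\Omega$ to form $\Oe$.
\end{itemize}
We set $\GD=\bigcup_k\Gamma_k$ and $\GN=\partial\Oe\setminus\overline{\GD}$.
In every case $|\Oe|\to|\Omega|$, and $\Oe$ is a Lipschitz domain for each fixed
$\varepsilon$. No uniformity of its Lipschitz character is used.

\subsection{The process and its generator}
Let $(X_t)_{t\geq0}$ be the reflected Brownian motion in $\overline{\Oe}$,
\[
    \dd X_t=\sqrt2\,\dd B_t-n(X_t)\,\dd\ell_t,
\]
where $n$ is the outward normal and $\ell$ is the boundary local time \cite{BH}.
Let $\tau$ be the hitting time of $\overline{\GD}$, and define $\kappa$ by
$X_\tau\in\overline{\Gamma_\kappa}$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
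$L^2(\Oe)$. Boundary values are understood as traces. Set
\[
    \fq(f,w)=\int_{\Oe}\nabla f\cdot\nabla w\quad\bigl(f,w\in H^1(\Oe)\bigr),
    \qquad
    V=\{w\in H^1(\Oe): w=0\text{ on }\GD\}.
\]
Let $\cL$ be the self-adjoint operator of the form $\fq$ with domain $V$.
As in \cite[Section~2.1]{C}, the process killed at time $\tau$ has generator
$-\cL$ (see \cite[Section~4.4]{FOT} for the general theory). That is, for bounded
measurable $F$,
\begin{equation}\label{eq:semigroup}
    \bE_x\bigl[F(X_t)\one_{t<\tau}\bigr]=(\mathrm e^{-t\cL}F)(x)
    \qquad\text{for a.e. }x\in\Oe .
\end{equation}
The smallest eigenvalue $\lambda$ of $\cL$ is positive and has an eigenfunction
$v\geq0$ with $(v,1)=1$. The quasi-stationary distribution is
$\nu(\dd x)=v(x)\,\dd x$.

\subsection{From a quasi-mode to the exit event}

\begin{hypo}\label{hyp}
There are a constant $C>0$, numbers $K_1,\dots,K_N>0$ and $\cE_1,\cE_2\geq0$ that
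tend to $0$ with $\varepsilon$, and functions $\psi_1,\dots,\psi_N\in H^1(\Oe)$
such that, for every $k$,
\begin{gather}
    \fq(\psi_k,w)=-CK_k\,(1,w)\qquad\text{for all }w\in V,
    \tag{PDE}\label{PDE}\\
    \delta_k:=\|\psi_k-\one_{\Gamma_k}\|_{L^\infty(\GD)}=\rO(\cE_1),
    \tag{Dir}\label{Dir}\\
    \|\psi_k\|=\rO(\cE_2).
    \tag{Norm}\label{Norm}
\end{gather}
We write $\Kb=\sum_kK_k$.
\end{hypo}

Condition \eqref{PDE} says that $\Delta\psi_k=CK_k$ in $\Oe$ and
$\partial_n\psi_k=0$ on $\GN$, in the weak sense used in \cite[Appendix~B]{C}.
Hypothesis~\ref{hyp} is thus the hypothesis of \cite[Section~2.3]{C} with two
requirements removed: that $\lambda\to0$, and that $\psi_k$ be continuous on
$\overline{\GD}$. The conclusion below is the same as there.

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp}, in any of the geometries A--D.
Under $\bP_\nu$, the exit time $\tau$ is exponential with parameter $\lambda$ and
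independent of $X_\tau$. Moreover, for every $k$,
\[
    \bE_\nu[\tau]=\frac1\lambda=\frac{1+\rO(\cE_1+\cE_2)}{C\Kb},
    \qquad
    \bP_\nu(\kappa=k)=\frac{K_k}{\Kb}+\rO(\cE_1+\cE_2).
\]
\end{thm}

\section{Proof of the theorem}
\label{sec:proof}
In this section, we recall the equations satisfied by
\[
    u(x)=\bE_x[\tau]\qquad\text{and}\qquad p_k(x)=\bP_x(\kappa=k),
\]
compare these functions with $\psi_k$, and bound $\|v\|$.

\subsection{Two classical facts}

\begin{lem}\label{lem:exit}
\textup{(a)} We have $u\in V$, $p_k\in H^1(\Oe)$, $p_k=\one_{\Gamma_k}$ on $\GD$,
and
\[
    \fq(u,w)=(1,w),\qquad \fq(p_k,w)=0\qquad\text{for all }w\in V.
\]
\textup{(b)} Under $\bP_\nu$, the time $\tau$ is exponential with parameter
$\lambda$ and independent of $X_\tau$.
\end{lem}

\begin{proof}
(a) Integrating \eqref{eq:semigroup} in time gives
$\bE_x\int_0^\tau F(X_t)\,\dd t=\cL^{-1}F(x)$ almost everywhere.
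In particular $u=\cL^{-1}1$, which is the claim about $u$, and $\tau$ is
integrable for almost every starting point.

Take a smooth function $g$ on $\overline{\Oe}$, equal to $1$ near
$\overline{\Gamma_k}$ and to $0$ near the other holes, with $\partial_ng=0$ on
$\partial\Oe$. For Type D, a cutoff depending only on $s$ in $\cT_k$, extended by
zero, will do. For Types A--C, take a cutoff on $\partial\Omega$ that separates
the limiting points or arcs, extend it as a constant along the normals, and
multiply it by a cutoff in the distance to $\partial\Omega$.
It\^o's formula for $g$ has no local time term, and $g(X_\tau)=\one_{\kappa=k}$.
Stopping at $t\wedge\tau$ and letting $t\to\infty$, we get
\[
    p_k=g+\cL^{-1}\Delta g .
\]
Hence $p_k-g\in V$, and $\fq(p_k,w)=\fq(g,w)+(\Delta g,w)=0$ for $w\in V$, by
integration by parts.

(b) For a Borel set $S$, let $F(x)=\bP_x(X_\tau\in S)$. By the Markov property,
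\eqref{eq:semigroup} and the symmetry of $\cL$,
\[
    \bP_\nu(\tau>t,\ X_\tau\in S)=(v,\mathrm e^{-t\cL}F)
    =\mathrm e^{-\lambda t}(v,F)=\mathrm e^{-\lambda t}\,\bP_\nu(X_\tau\in S).
    \qedhere
\]
\end{proof}

\subsection{The comparison}

\begin{prop}\label{prop:comparison}
Assume Hypothesis~\ref{hyp}. Let $\mu\in L^2(\Oe)$ be any probability density, and
set $\cR(\mu)=\sum_j\bigl(\delta_j+\|\mu\|\,\|\psi_j\|\bigr)$. Then, for every $k$,
\[
    \bigl|C\Kb\,\bE_\mu[\tau]-1\bigr|\leq\cR(\mu),
    \qquad
    \Bigl|\bP_\mu(\kappa=k)-\frac{K_k}{\Kb}\Bigr|\leq\cR(\mu).
\]
\end{prop}

\begin{proof}
Let $f=p_k-\psi_k-CK_ku$. By Lemma~\ref{lem:exit}(a), \eqref{PDE} and \eqref{Dir},
\[
    \fq(f,w)=0\quad\text{for all }w\in V,\qquad |f|\leq\delta_k\quad\text{on }\GD.
\]
The function $w=(f-\delta_k)_+$ therefore belongs to $V$, and
$\lambda\|w\|^2\leq\fq(w,w)=\fq(f,w)=0$. So $f\leq\delta_k$. The same argument
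applies to $-f$, whence
\begin{equation}\label{eq:pointwise}
    |p_k-\psi_k-CK_ku|\leq\delta_k\qquad\text{a.e. in }\Oe .
\end{equation}
Set $a_k=\bP_\mu(\kappa=k)-CK_k\,\bE_\mu[\tau]$. Integrating \eqref{eq:pointwise}
against $\mu$ gives $|a_k|\leq\delta_k+\|\mu\|\,\|\psi_k\|$, so that
$\sum_j|a_j|\leq\cR(\mu)$. It remains to note that
\[
    1-C\Kb\,\bE_\mu[\tau]=\sum_ja_j,
    \qquad
    \bP_\mu(\kappa=k)-\frac{K_k}{\Kb}=a_k-\frac{K_k}{\Kb}\sum_ja_j,
\]
and that on each right-hand side every $a_j$ has a coefficient in $[-1,1]$.
\end{proof}

\subsection{The quasi-stationary density is bounded in
\texorpdfstring{$L^2$}{L2}}

\begin{lem}\label{lem:poincare}
There is $A>0$, independent of $\varepsilon$, such that
\begin{equation}\label{eq:poincare}
    \|w\|^2\leq\frac1{|\Omega|}\Bigl(\int_{\Omega\cap\Oe}w\Bigr)^2+A\|\nabla w\|^2
    \qquad\text{for all }w\in V.
\end{equation}
In particular, $\|v\|^2\leq2/|\Omega|$ as soon as $2A\lambda\leq1$.
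\end{lem}

\begin{proof}
For Types A--C, the function $w$ vanishes on $\partial\Oe\cap\Omega\subset\GD$,
so its extension by zero lies in $H^1(\Omega)$. Then \eqref{eq:poincare} is the
Poincar\'e--Wirtinger inequality of the fixed domain $\Omega$.
For Type D, apply that inequality to $w|_\Omega$, and add
\[
    \int_{\cT_k}w^2\leq(2L_k)^2\int_{\cT_k}|\partial_sw|^2,\qquad k=1,\dots,N.
\]
This holds because the segments of $\cT_k$ parallel to $n_k$ have length at most
$2L_k$, and $w$ vanishes at their outer end.
Finally, $w=v$ gives $\|v\|^2\leq|\Omega|^{-1}+A\lambda\|v\|^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:exit}(b).
For the uniform density $\mu_0=1/|\Oe|$, we have $\cR(\mu_0)\to0$ and
$\bE_{\mu_0}[\tau]=(1,\cL^{-1}1)/|\Oe|\leq1/\lambda$.
Proposition~\ref{prop:comparison} then gives
$\lambda\leq C\Kb/(1-\cR(\mu_0))\to0$.
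By Lemma~\ref{lem:poincare}, $\|v\|$ is bounded, so $\cR(v)=\rO(\cE_1+\cE_2)$.
Proposition~\ref{prop:comparison} with $\mu=v$ gives the two estimates.
\end{proof}

\begin{rema}
By Proposition~\ref{prop:comparison}, the asymptotics of $\bE_\mu[\tau]$ and
$\bP_\mu(\kappa=k)$ are the same, with the same error, for all initial densities
that stay bounded in $L^2$. This includes the uniform density, which replaces
$\nu$ in the simulations of \cite[Section~6]{C}.
Note also that the dimension has played no role in this section.
\end{rema}

\section{Tubular holes}
\label{sec:tubes}
In this section, we consider Type D and do not assume Hypothesis~\ref{hyp}.
Escape through a tube has been studied by many authors, see \cite{LLW,RLL} and the
references there. Set
\[
    \rb=\sum_kr_k,\qquad \Lambda_k=\frac{r_k^2\,|\cD_k|}{L_k},\qquad
    \overline\Lambda=\sum_k\Lambda_k .
\]
The formulas below are proved in \cite[Section~5]{C} with the error
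$(\rb^3/\min_jr_j)^{1/2}\geq\rb$, under the condition that this quantity tends to
$0$. Lemmas~\ref{lem:exit} and~\ref{lem:poincare} give the error $\rb$ with no
such condition. The test functions are a variant of the trial function used in
\cite[Section~5.1]{C}.

\begin{prop}\label{prop:tubes}
For holes of Type D and every $k$,
\[
    \bE_\nu[\tau]=\frac{|\Omega|}{\overline\Lambda}\bigl(1+\rO(\rb)\bigr),
    \qquad
    \bP_\nu(\kappa=k)=\frac{\Lambda_k}{\overline\Lambda}+\rO(\rb).
\]
\end{prop}

\begin{proof}
Let $b_k=\sup_{r_k\cD_k}|h_k|=\rO(r_k^2)$. Define $\zeta_k=(s-b_k)_+/(L_k-b_k)$ in
$\cT_k$ and $\zeta_k=0$ elsewhere. Then $\zeta_k\in H^1(\Oe)$,
$\zeta_k=\one_{\Gamma_k}$ on $\GD$, and
\[
    \|\zeta_k\|=\rO(r_k),\qquad
    c_k:=\fq(\zeta_k,\zeta_k)=\frac{r_k^2|\cD_k|}{L_k-b_k}=\Lambda_k+\rO(r_k^4).
\]

\paragraph{\emph{A trace estimate.}}
Let $w\in V$ with $\int_\Omega w=0$. Integrating $\partial_sw$ along the tube,
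\[
    (L_k-b_k)\,\fq(\zeta_k,w)
    =-\int_{r_k\cD_k}w\bigl(\rho,h_k(\rho)\bigr)\,\dd\rho
     -\int_{\cT_k\cap\{s<b_k\}}\partial_sw .
\]
By H\"older's inequality, the first integral is
$\rO(r_k^{3/2})\|w\|_{L^4(\partial\Omega)}$.
The trace embedding $H^1(\Omega)\to L^4(\partial\Omega)$, valid in dimension three
\cite[Theorem~5.36]{AF}, and the Poincar\'e--Wirtinger inequality on $\Omega$ bound
this norm by a constant times $\|\nabla w\|$.
The second integral is over a set of volume $\rO(r_k^4)$. Hence
\begin{equation}\label{eq:trace}
    \fq(\zeta_k,w)=\rO(r_k^{3/2})\,\|\nabla w\|.
\end{equation}

\paragraph{\emph{Approximation of $v$.}}
The function $\varphi=1-\sum_k\zeta_k$ lies in $V$ and equals $1$ on $\Omega$.
Its Rayleigh quotient gives $\lambda=\rO(\rb^2)$, so $\|v\|=\rO(1)$ by
Lemma~\ref{lem:poincare}.
The tubes have volume $\rO(\rb^2)$ and thus $\nu$-measure $\rO(\rb)$.
The mean of $v$ over $\Omega$ is therefore $m=|\Omega|^{-1}+\rO(\rb)$.
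Set $z=v-m\varphi\in V$, so that $\int_\Omega z=0$.
By \eqref{eq:poincare} and \eqref{eq:trace},
\[
    \|\nabla z\|^2=\lambda(v,z)+m\sum_k\fq(\zeta_k,z)=\rO(\rb^{3/2})\,\|\nabla z\|.
\]
Hence $\|\nabla z\|=\rO(\rb^{3/2})$, and $\fq(\zeta_k,z)=\rO(\rb^3)$ by
\eqref{eq:trace} again.

\paragraph{\emph{Conclusion.}}
Since $p_k-\zeta_k\in V$ and $\fq(p_k,v)=0$, we have
$\lambda(v,p_k-\zeta_k)=-\fq(v,\zeta_k)$. Therefore
\[
    \lambda\,\bP_\nu(\kappa=k)=\lambda(v,p_k)
    =\lambda(v,\zeta_k)+mc_k-\fq(z,\zeta_k)
    =\frac{\Lambda_k}{|\Omega|}+\rO(\rb^3).
\]
As $\rb^2=\rO(\overline\Lambda)$, summing over $k$ gives
$\lambda=|\Omega|^{-1}\overline\Lambda\,(1+\rO(\rb))$, and both formulas follow.
\end{proof}

\section*{AI statement}
This note was written by a language model.

\begin{thebibliography}{99}

\bibitem{AF}
R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed.,
Academic Press, 2003.

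\bibitem{BH}
R.~F. Bass and P.~Hsu, \emph{The semimartingale structure of reflecting Brownian
motion}, Proc. Amer. Math. Soc. \textbf{108} (1990), 1007--1010.

\bibitem{C}
L.~Carillo, \emph{Narrow escape problems beyond spherical holes: slits and tubes},
arXiv:2610.26514, 2026.

\bibitem{CLNSV}
L.~Carillo, T.~Leli\`evre, T.~Normand, G.~Stoltz and U.~Vaes,
\emph{The narrow escape problem in arbitrary dimension}, arXiv:2608.02212, 2026.

\bibitem{CLNV}
L.~Carillo, T.~Leli\`evre, T.~Normand and U.~Vaes,
\emph{A spectral approach to the narrow escape problem in two-dimensional domains},
arXiv:2608.05007, 2026.

\bibitem{CF}
X.~Chen and A.~Friedman, \emph{Asymptotic analysis for the narrow escape problem},
SIAM J. Math. Anal. \textbf{43} (2011), 2542--2563.

\bibitem{CMS}
P.~Collet, S.~Mart\'inez and J.~San Mart\'in,
\emph{Quasi-Stationary Distributions}, Springer, 2013.

\bibitem{CBM}
S.~Condamin, O.~B\'enichou and M.~Moreau, \emph{Random walks and Brownian motion:
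a method of computation for first-passage times and related quantities in confined
geometries}, Phys. Rev. E \textbf{75} (2007), 021111.

\bibitem{DLNN}
L.~Delande, T.~Leli\`evre, B.~Nectoux and T.~Normand,
\emph{The two-dimensional narrow escape problem with deterministic initial
condition: mean escape time and escape location probabilities},
arXiv:2610.32829, 2026.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda,
\emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., De Gruyter, 2011.

\bibitem{HS}
D.~Holcman and Z.~Schuss, \emph{Escape through a small opening: receptor
trafficking in a synaptic membrane}, J. Stat. Phys. \textbf{117} (2004), 975--1014.

\bibitem{LLW}
H.~Lee, X.~Li and Y.~Wang, \emph{Asymptotic analysis of the narrow escape problem
in dendritic spine shaped domain: three dimension}, arXiv:1702.07301, 2017.

\bibitem{LRS}
T.~Leli\`evre, M.~Rachid and G.~Stoltz, \emph{A spectral approach to the narrow
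escape problem in the disk}, arXiv:2401.06903, 2024.

\bibitem{RLL}
V.~Richardson, Y.~H. Ling and S.~D. Lawley, \emph{Yet another look at narrow escape
through a tube}, arXiv:2602.21396, 2026.

\bibitem{Ruiz}
D.~Ruiz, \emph{A note on the uniformity of the constant in the Poincar\'e
inequality}, Adv. Nonlinear Stud. \textbf{12} (2012), 889--903.

\end{thebibliography}

\end{document}
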